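\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{theorema}{Theorem~A}
\def\eps{\varepsilon}
\def\Rr{\mathbb{R}}
\def\dd{\,\mathrm{d}}
\def\BBB{\mathcal{B}}
\def\HHH{\mathcal{H}}
\def\KKK{\mathcal{K}}
\def\LLL{\mathcal{L}}
\def\MMM{\mathcal{M}}
\def\NNN{\mathcal{N}}
\def\PPP{\mathcal{P}}
\def\SL{\mathrm{SL}_2(\Rr)}
\DeclareMathOperator{\hol}{hol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The rate of super-fast spreading]{The optimal rate of super-fast spreading\\ on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the constant in the super-fast spreading theorem of Beck and Chen is polynomial. On every translation surface, we find its exact exponent in the error and its exact exponent in the measure of the exceptional directions. On every lattice surface, we also find the exact joint exponent, which need not be the sum of the two.
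\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Unfolding turns billiard in a rational polygon into linear flow on a translation surface. Kerckhoff, Masur and Smillie~\cite{KMS} proved that this flow is uniquely ergodic in almost every direction, and Vorobets~\cite{Vor} gave a rate. Zorich~\cite{Zor} and Forni~\cite{For} showed that on a typical surface the error is governed by the Lyapunov exponents of the Kontsevich--Zorich cocycle. On an arbitrary surface, Athreya and Forni~\cite{AF} obtained a power saving for Sobolev test functions in almost every direction.

Beck and Chen~\cite{BC} let the test set shrink as fast as possible while the geodesic grows. Let $\PPP$ be a translation surface of area~$1$. Squares on $\PPP$ are open and embedded, and both squares and geodesics avoid the cone points. Given an integer $N\ge1$ and real numbers $C\ge1$ and $\eps\in(0,1)$, call a direction $\theta$ \emph{good} if
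\[
\frac{(1-\eps)C}{N}<\vert\{0\le t\le CN:\LLL_\theta(t)\in Q\}\vert<\frac{(1+\eps)C}{N}
\]
for every geodesic $\LLL_\theta$ with direction $\theta$ and every square $Q$ of side $1/N$, and \emph{bad} otherwise. Let $\beta(C,\eps)$ be the supremum over $N$ of the proportion of bad directions. For $\delta\in(0,1)$, put
\[
C(\eps,\delta)=\inf\{C\ge1:\beta(C,\eps)\le\delta\}.
\]
The property established in~\cite{BC}, called super-fast spreading, is the following.

\begin{theorema}
For every $\PPP$ and every $\eps\in(0,1)$, the number $C(\eps,\eps)$ is finite.
\end{theorema}

The explicit bound obtained there exceeds $\exp(\eps^{-9})$ for small~$\eps$. Our aim is to find the true size of the constant.

Let $\lambda\in[0,1)$ be the second Kontsevich--Zorich exponent of the $\SL$-orbit closure of~$\PPP$, with $\lambda=0$ in genus~$1$.

\begin{thm}\label{thm1}
Let $\PPP$ be any translation surface of area~$1$. For every $\eta>0$, there exist $A,K>0$ such that $\beta(C,\eps)\le\delta$ whenever
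\[
\text{\emph{(i)}}\quad C\ge K\bigl(\eps^{-1/(1-\lambda)-\eta}+\delta^{-A}\bigr)
\qquad\text{or}\qquad
\text{\emph{(ii)}}\quad C\ge K\eps^{-A}\delta^{-1-\eta}.
\]
In \emph{(ii)}, the exponent $A$ depends only on $\eta$ and the genus. Both bounds are sharp:
\begin{align*}
C(\eps,\delta)&=\eps^{-1/(1-\lambda)+o(1)}&&\text{as $\eps\to0$, for every fixed $\delta\in(0,1)$},\\
C(\eps,\delta)&=\delta^{-1+o(1)}&&\text{as $\delta\to0$, for every fixed $\eps\in(0,1)$}.
\end{align*}
\end{thm}

In particular, the constant in Theorem~A is $O(\eps^{-A})$ with $A$ depending only on the genus. No exponent serves all genera, since $\lambda$ tends to $1$ on hyperelliptic strata~\cite{EKMZ}. In genus~$2$, the exponent $1/(1-\lambda)$ is $3/2$ or~$2$, according as there is one cone point or two~\cite{Bai}. Our lower bounds use only aligned squares.

We next let $\eps$ and $\delta$ tend to $0$ together. Let $\Gamma$ be the group of orientation preserving affine automorphisms of~$\PPP$. Then $\PPP$ is a \emph{lattice surface} if their derivatives form a lattice in~$\SL$. Examples are the polysquare surfaces and the unfoldings of regular polygons. For $\gamma\in\Gamma$, let $\Vert\gamma\Vert$ be the operator norm of the derivative. Let $\Vert\gamma\Vert_0$ be the Hodge operator norm of $\gamma$ on the homology classes with zero holonomy, with $\Vert\gamma\Vert_0=1$ in genus~$1$. For $0\le x\le1$ and $u>0$, put
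\begin{gather*}
M(T,S)=\#\{\gamma\in\Gamma:\Vert\gamma\Vert\le T,\ \Vert\gamma\Vert_0\ge S\},
\qquad
\psi(x)=\limsup_{T\to\infty}\frac{\log M(T,T^x)}{\log T},\\
x_u=\sup\{x\in[0,1]:\psi(x)\ge2-u(1-x)\}.
\end{gather*}

\begin{thm}\label{thm2}
Let $\PPP$ be a lattice surface of area~$1$, and let $u>0$. Then $x_u<1$, and as $\eps\to0$,
\[
C(\eps,\eps^u)=\eps^{-\kappa(u)+o(1)},
\quad\text{where}\quad
\kappa(u)=\max\Bigl\{1+u,\frac{1}{1-x_u}\Bigr\}.
\]
\end{thm}

Thus on a lattice surface the best constant in Theorem~A is $\eps^{-\kappa(1)+o(1)}$. On a torus, $\kappa(u)=1+u$. This and Theorem~\ref{thm1} suggest the general bound $C(\eps,\delta)\ll_\eta\eps^{-1/(1-\lambda)-\eta}\delta^{-1-\eta}$, which is false.

\begin{thm}\label{thm3}
On the L-surface made of three squares, $\kappa(u)-u$ is unbounded. Hence the exponent $A$ in Theorem~\ref{thm1}\emph{(ii)} cannot be chosen independently of~$\eta$.
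\end{thm}

We do not determine the joint exponent on non-lattice surfaces, and, unlike~\cite{BC}, we do not compute our constants.

Our method is renormalization. Section~\ref{sec3} is a two-sided form of the decomposition of orbits into closed curves in \cite{Zor,For}. Section~\ref{sec4} follows Athreya~\cite{Ath}, Chaika and Eskin~\cite{CE}, and Al-Saqban \emph{et al.}~\cite{AAEKMU}. Lemma~\ref{lem7.1} adapts an idea of Quint~\cite{Qui}, and the divergent series behind Theorem~\ref{thm3} is modelled on one of Dal'bo, Otal and Peign\'e~\cite{DOP}.

\section{Renormalizing a translation surface}\label{sec2}

Let $\HHH$ be the stratum of area~$1$ surfaces containing~$\PPP$. In genus~$1$, one marked point serves as a cone point, and the results quoted below are classical or vacuous. Write
\[
g_a=\begin{pmatrix}e^a&0\\0&e^{-a}\end{pmatrix},\quad
h_y=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad
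r_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
We measure directions from the vertical, so that $r_\theta$ makes the direction $\theta$ vertical. The surfaces $\PPP_a=g_ar_\theta\PPP$ share one underlying surface and one area form. A length \emph{at time $a$} is measured on~$\PPP_a$. Probabilities refer to a uniformly random~$\theta$. Implied constants may depend on $\PPP$ and on auxiliary choices, but not on $N$, $C$, $\eps$ or~$\theta$.

Let $H_0$ be the kernel of the holonomy map $\hol:H_1(\PPP;\Rr)\to\Rr^2$. Let $z\mapsto z^0$ be the projection onto $H_0$ along its symplectic complement. It is orthogonal for the Hodge norm $\Vert\cdot\Vert_Y$ of any surface $Y$ in the orbit of~$\PPP$. Since the area is~$1$,
\begin{equation}\label{eq2.1}
w^0\cdot z^0=w\cdot z-\hol(w)\wedge\hol(z).
\end{equation}
For $Y\in\HHH$, put
\[
\Lambda(Y;t)=\sup\{\vert w\cdot z\vert:w,z\in H_0,\ \Vert w\Vert_Y\le1,\ \Vert z\Vert_{g_tY}\le1\},
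\]
with $\Lambda=1$ in genus~$1$. This is the norm of the Kontsevich--Zorich cocycle on~$H_0$. It is continuous, submultiplicative and at least~$1$. We write $\Lambda(a,b)=\Lambda(\PPP_a;b-a)$.

Let $\KKK\subset\HHH$ be compact, and let $k\ge1$. There is $r>0$ such that, on a surface in~$\KKK$, every cohomology class of Hodge norm at most $1$ is represented by a closed form which vanishes within distance $r$ of the cone points and whose flat coefficients are $O(1)$ in~$C^k$. To obtain it, cut off a local primitive of the harmonic form near each cone point. In particular, on $\KKK$ the Hodge norm of a closed path is bounded by a constant times its length.

We quote three results. The first is due to Forni~\cite[Section~2]{For}.

\begin{lem}\label{lem2.1}
We have $\Vert z\Vert_{gY}\le\Vert g\Vert\Vert z\Vert_Y$ for $g\in\SL$, so that $\Lambda(Y;t)\le e^{\vert t\vert}$. For every compact $\KKK\subset\HHH$, there is $c\in(0,1]$ such that $\Lambda(Y;1)\le e^{1-c}$ on~$\KKK$.
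\end{lem}

The second is due to Eskin and Masur~\cite{EM} and Athreya~\cite{Ath}. We use the form given by Avila and Gou\"ezel~\cite[Section~6]{AG}.

\begin{lem}\label{lem2.2}
Fix a bounded neighborhood of the identity in~$\SL$. For every small $\eta>0$, there is $c$ with the following property. For every $\tau>0$, there exist $B$ and a function $V:\HHH\to[1,\infty)$, with relatively compact sublevel sets, such that $V(gY)\le cV(Y)$ for $g$ in the neighborhood, and
\[
\frac{1}{2\pi}\int_0^{2\pi}V(g_\tau r_\theta Y)\dd\theta\le ce^{-(1-\eta)\tau}V(Y)+B.
\]
\end{lem}

The third collects Theorems 2.1, 2.6 and 2.11 and Proposition~2.13 of Eskin, Mirzakhani and Mohammadi~\cite{EMM}.

\begin{lem}\label{lem2.3}
The orbit closure $\MMM$ of $\PPP$ is an affine invariant submanifold, and is the support of an ergodic invariant probability measure~$\mu$. Let $\varphi\in C_c(\HHH)$ and $\eta>0$.

\emph{(a)} The average of $\varphi(g_ar_\theta\PPP)$ over $\theta$ and $0\le a\le T$ tends to $\int\varphi\dd\mu$ as $T\to\infty$.

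\emph{(b)} There is a finite union $\NNN$ of proper affine invariant submanifolds of $\MMM$ such that, for every compact $F\subset\MMM\setminus\NNN$, all large $\tau$ and all $Y\in F$,
\[
\Bigl\vert\frac1\tau\int_0^\tau\!\!\int_0^1\varphi(g_ah_yY)\dd y\dd a-\int\varphi\dd\mu\Bigr\vert<\eta.
\]

\emph{(c)} For any such $\NNN$, there exist $B$ and a function $V:\MMM\setminus\NNN\to[1,\infty)$, with sublevel sets relatively compact in $\MMM\setminus\NNN$, such that $V(gY)\ll V(Y)$ for bounded~$g$ and, for every $\alpha>0$ and all large~$\tau$,
\[
\frac{1}{2\pi}\int_0^{2\pi}V(g_\tau r_\theta Y)\dd\theta\le\alpha V(Y)+B.
\]
\end{lem}

The exponent $\lambda$ is the limit of $t^{-1}\log\Lambda(Y;t)$ for $\mu$-almost every~$Y$.

\section{Crossings and homology}\label{sec3}

Put $s=\log N$ and $t=\log C$. Let $D$ be the supremum of
\[
\bigl\vert\#(I\cap\LLL)-\vert I\vert\vert\LLL\vert\bigr\vert
\]
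over segments $\LLL$ of direction $\theta$ and length at most~$CN$, and perpendicular segments $I$ of length at most~$2/N$, neither containing an endpoint of the other. Crossings are counted with multiplicity. The time that $\LLL$ spends in a square $Q$ is the integral of its numbers of crossings with the perpendicular chords of~$Q$. These chords are parametrized by an interval of length at most $\sqrt2/N$. Hence
\begin{equation}\label{eq3.1}
D\ge\eps C/2\quad\text{for every bad direction}.
\end{equation}

Fix a compact set $\KKK\subset\HHH$. A \emph{return} is an integer $a\in[s,s+t]$ with $\PPP_a\in\KKK$. Suppose that the returns are $a_0<\dots<a_n$, where $n\ge0$. Put $a_{-1}=s$, $a_{n+1}=s+t$ and $d_j=a_j-a_{j-1}$.

\begin{lem}\label{lem3.1}
For $I$ and $\LLL$ as above, there are closed paths $w_i$ and $z_j$ such that
\begin{equation}\label{eq3.2}
\#(I\cap\LLL)-\vert I\vert\vert\LLL\vert=\sum_{0\le i\le j\le n}w_i^0\cdot z_j^0+O\Bigl(\sum_{j=0}^{n+1}e^{d_j}\Bigr).
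\end{equation}
Each consists of $O(1)$ straight pieces. Every piece of $w_i$ has length $O(1)$ at time $a_{i-1}$ or~$a_i$, and every piece of $z_j$ has length $O(1)$ at time $a_j$ or~$a_{j+1}$. Consequently
\begin{equation}\label{eq3.3}
D\ll\sum_{0\le i\le j\le n}e^{d_i}\Lambda(a_i,a_j)e^{d_{j+1}}.
\end{equation}
\end{lem}

\begin{proof}
For transverse $1$-chains, put $[\sigma,\sigma']=\sigma\cdot\sigma'-\hol(\sigma)\wedge\hol(\sigma')$, where the dot is the signed number of crossings. This is bilinear, and is unchanged by the action of~$\SL$. With $I$ suitably oriented, the left side of \eqref{eq3.2} is $[I,\LLL]$.

On a surface in~$\KKK$, two sufficiently short transverse segments cross at most once. So if $\sigma$ and $\sigma'$ have $O(1)$ straight pieces, and lengths $L$ and $L'$ at some return, then
\begin{equation}\label{eq3.4}
[\sigma,\sigma']\ll(1+L)(1+L').
\end{equation}

Surfaces in $\KKK$ have triangulations with edges of bounded length. So for $0\le j\le n$, we can join the endpoints of $I$ by a path~$I_j$, and those of $\LLL$ by a path~$\LLL_j$, each made of $O(1)$ straight pieces of length $O(1)$ at time~$a_j$. Choose these paths in general position. The paths $I_{-1}=I$ and $\LLL_{n+1}=\LLL$ have bounded length at times $a_{-1}$ and $a_{n+1}$ respectively.

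Put $w_i=I_{i-1}-I_i$ and $z_j=\LLL_{j+1}-\LLL_j$. Then $\LLL=\LLL_0+\sum_jz_j$, and $I=I_j+\sum_{i\le j}w_i$ for every~$j$. Hence
\[
[I,\LLL]=[I,\LLL_0]+\sum_{j=0}^n[I_j,z_j]+\sum_{0\le i\le j\le n}[w_i,z_j].
\]
By \eqref{eq3.4} at times $a_0$ and~$a_j$, we have $[I,\LLL_0]\ll e^{d_0}$ and $[I_j,z_j]\ll e^{d_{j+1}}$. Together with \eqref{eq2.1}, this gives \eqref{eq3.2}. Finally, the Hodge norm of $w_i$ at time $a_i$ is $O(e^{d_i})$, and that of $z_j$ at time $a_j$ is $O(e^{d_{j+1}})$. This gives \eqref{eq3.3}, where the terms with $i=j$ absorb the error in \eqref{eq3.2}.
\end{proof}

\section{Recurrence and large deviations}\label{sec4}

The next lemma is uniform in the starting time~$s$, and so in~$N$.

\begin{lem}\label{lem4.1}
Let $\eta>0$. The following hold uniformly for real $s,t\ge0$.

\emph{(a)} There exist a compact set $\KKK$ and a number~$A$, depending only on $\HHH$ and~$\eta$, such that the probability of at most $m$ returns in $[s,s+t]$ is $O(e^{-(1-\eta)t+Am})$.

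\emph{(b)} There is $c>0$ such that, apart from an event of probability $O(e^{-ct})$, we have $\Lambda(a,b)\le e^{(\lambda+\eta)t}$ whenever $s\le a\le b\le s+t$.
\end{lem}

\begin{proof}
We may assume that $\eta$ is small and $t$ is large, and it suffices to prove each statement with $\eta$ replaced by a fixed multiple.

Let $\tau\ge2$, and let $y_0,y_1,\ldots$ be independent and uniform in $[0,1]$. Define a Markov chain by $Z_0=\PPP$ and $Z_{k+1}=g_\tau h_{y_k}Z_k$. The random variable $x=\sum_ke^{-2k\tau}y_k$ has density $1$ on $[1/2,1]$, and $g_{k\tau}h_x\PPP=h_{x_k}Z_k$ with $0\le x_k\le2$. Moreover,
\begin{equation}\label{eq4.1}
g_ar_\theta=\begin{pmatrix}1&0\\-e^{-2a}\tan\theta&1\end{pmatrix}g_{\log\cos\theta}\,g_ah_{\tan\theta},
\quad0\le\theta\le\frac\pi4.
\end{equation}
So when $x=\tan\theta\in[1/2,1]$, the surfaces $\PPP_{k\tau}$ and $Z_k$ differ by a bounded element of~$\SL$. Finitely many rotations of this arc cover the circle. It therefore suffices to estimate the corresponding probabilities for the chain, started at finitely many rotations of~$\PPP$.

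Suppose that $V\ge1$ is finite at $Z_0$, and that
\begin{equation}\label{eq4.2}
\mathbf{E}(V(Z_{k+1})\mid Z_k)\le\alpha V(Z_k)+B,
\quad\alpha<1/2,\quad B\ge1.
\end{equation}
Then $\mathbf{E}V(Z_k)$ is bounded in~$k$. Let $F=\{V\le B/\alpha\}$. The right side of \eqref{eq4.2} is at most $2\alpha V(Z_k)$ outside~$F$, and at most $2BV(Z_k)$ on~$F$. Dividing $V(Z_k)$ by the product of these factors for the preceding steps gives a supermartingale. By Markov's inequality, for any $n$ consecutive indices,
\begin{equation}\label{eq4.3}
\mathbf{P}(Z_k\notin F\text{ for at least $q$ of these indices})\ll(2\alpha)^q(2B)^{n-q}.
\end{equation}
By \eqref{eq4.1}, the inequalities in Lemmas \ref{lem2.2} and~\ref{lem2.3}(c) imply \eqref{eq4.2}, with the loss of a constant factor independent of~$\tau$.

(a) Use Lemma~\ref{lem2.2}, with $\tau$ so large that $2\alpha\le e^{-(1-2\eta)\tau}$. Choose $\KKK$ such that $Z_k\in F$ implies $\PPP_{\lceil k\tau\rceil}\in\KKK$. There are $n=t/\tau+O(1)$ indices with $s\le k\tau\le s+t-1$. Apply \eqref{eq4.3} with $q=n-m$. If $m>n$, the assertion is trivial for $A\ge\tau$.

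(b) Choose $\ell$ such that $\phi=\ell^{-1}\log\Lambda(\cdot\,;\ell)$ satisfies $\int\phi\dd\mu<\lambda+\eta$. Since $0\le\phi\le1$, there is $\varphi\in C_c(\HHH)$ with $0\le\varphi\le1-\phi$ and $\int\varphi\dd\mu>1-\lambda-\eta$. Divide $[0,\tau]$ into intervals of length $\ell$ and two end pieces, and average over the position of the first interval. Submultiplicativity gives
\[
\log\Lambda(Y;\tau)\le2\ell+\int_0^\tau(1-\varphi(g_aY))\dd a.
\]
Take $\NNN$ and $V$ from Lemma~\ref{lem2.3}(b) and~(c). The orbit of $\PPP$ is dense in~$\MMM$, so it avoids~$\NNN$. As $B$ does not depend on~$\alpha$, we can fix $\alpha$ with $(2\alpha)^\eta2B\le1/2$. This determines~$F$, and we now choose $\tau$ large.

The quantity $\xi_k=1+\log\Lambda(h_{y_k}Z_k;\tau)$ lies in $[0,\tau+1]$, and bounds the logarithmic norm of the cocycle from $Z_k$ to~$Z_{k+1}$. By Lemma~\ref{lem2.3}(b),
\[
\mathbf{E}(\xi_k\mid Z_k)\le(\lambda+3\eta)\tau\quad\text{if }Z_k\in F.
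\]
Consider the $n=t/\tau+O(1)$ steps covering $[s,s+t]$. By \eqref{eq4.3}, at most $\eta n$ of them start outside~$F$, except with probability $O(2^{-n})$. By Azuma's inequality, the sum of $\xi_k-\mathbf{E}(\xi_k\mid Z_k)$ over each of the at most $n^2$ blocks of consecutive steps is at most $\eta\tau n$, except with probability exponentially small in~$n$. Outside these events, every block has $\sum\xi_k\le(\lambda+6\eta)\tau n$, as required.
\end{proof}

\section{Establishing the upper bounds}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm1}\emph{(i)}]
Take $\KKK$ from Lemma~\ref{lem4.1}(a) with parameter~$1/2$, and let $\eta$ be small. Apply that estimate, with $m=0$, to $O(t)$ subintervals of length $\eta t/2$. Apart from an event of probability $O(te^{-\eta t/4})$, returns exist and every $d_j$ is at most~$\eta t$. By Lemma~\ref{lem4.1}(b) and \eqref{eq3.3}, we then have $D\ll C^{\lambda+4\eta}$, except with probability $O(C^{-c})$ for some $c>0$. By \eqref{eq3.1}, it follows that $\beta(C,\eps)\ll C^{-c}$ as soon as $\eps C^{1-\lambda-4\eta}$ is large enough. This is~(i), after renaming~$\eta$.
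\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\emph{(ii)}]
Take $\KKK$ from Lemma~\ref{lem4.1}(a) with parameter~$\eta$, and suppose that there are $n+1\ge1$ returns. Lemma~\ref{lem2.1} gives $\Lambda(a_i,a_j)\le e^{a_j-a_i-c(j-i)}$. Since the returns are distinct integers,
\[
d_i+(a_j-a_i)+d_{j+1}=a_{j+1}-a_{i-1}\le t+2-i-(n-j).
\]
So every term of \eqref{eq3.3} is $O(Ce^{-cn})$, and $D\ll Ce^{-cn/2}$. By \eqref{eq3.1}, a bad direction has at most $(2/c)\log(1/\eps)+O(1)$ returns. Lemma~\ref{lem4.1}(a) now gives
\[
\beta(C,\eps)\ll\eps^{-2A/c}C^{-1+\eta}.
\]
This implies~(ii). Here $A$ and $c$ depend only on $\eta$ and the stratum, and each genus has finitely many strata.
\end{proof}

\section{Establishing the lower bounds}\label{sec6}

The function $\beta$ is non-increasing in~$\eps$. Cutting geodesics into equal parts shows that $\beta(kC,\eps)\le\beta(C,\eps)$ for integers $k\ge1$. Hence, for $R\ge1$,
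\begin{equation}\label{eq6.1}
\text{if $\beta(C,\eps)>\delta$ for all $C\in[R,2R]$, then $C(\eps,\delta)\ge R$.}
\end{equation}

Our first lemma is a converse to Lemma~\ref{lem3.1}. Goodness concerns only one size of square and one length of geodesic, and we pass to smooth test functions by deconvolution.

\begin{lem}\label{lem6.1}
Fix a compact $\KKK\subset\HHH$ and an integer $k\ge1$. Let $\rho>0$ be sufficiently small, and suppose that $a\ge0$, $N=\lceil e^a/\rho\rceil$ and $e^{b-a}\ge2C/\rho^2$. If $\theta$ is good and $\PPP_a,\PPP_b\in\KKK$, then
\[
\Lambda(a,b)\ll1+e^{b-a}(\eps+\rho^k),
\]
uniformly in $a$, $b$ and~$\rho$.
\end{lem}

\begin{proof}
Let $w,z\in H_0$ have Hodge norm at most $1$ at times $a$ and $b$ respectively. Represent their Poincar\'e duals as in Section~\ref{sec2}, by $f_1\dd x+f\dd y$ on $\PPP_a$ and $f^*\dd x+f_2\dd y$ on~$\PPP_b$. Since $w\in H_0$, we have $\int f=0$. Comparing the coordinates of the two surfaces gives
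\[
\vert w\cdot z\vert=\Bigl\vert e^{b-a}\int ff^*-e^{a-b}\int f_1f_2\Bigr\vert.
\]
So it suffices to prove that $\int ff^*\ll\eps+\rho^k$.

Let $S$ be the operator of averaging over the aligned square $Q_p$ of side $1/N$ on~$\PPP$ centered at a point~$p$. On~$\PPP_a$, this square is a parallelogram of diameter at most~$2\rho$, which is embedded when $p$ is not close to a cone point. Let $U$ be the operator of averaging over the segment of direction $\theta$ and length $CN$ centered at~$p$. On~$\PPP_b$, this segment has length at most~$\rho$. The operator $U$ is defined almost everywhere and is self-adjoint. Put
\[
F=\sum_{j<k}(1-S)^jf
\quad\text{and}\quad
F^*=\sum_{j<k}(1-U)^jf^*.
\]
These functions are bounded, their supports stay away from the cone points, and $\int F=0$. Each application of $1-S$ or $1-U$ gains a factor $O(\rho)$ at the cost of one derivative. Thus $f=SF+O(\rho^k)$ and $f^*=UF^*+O(\rho^k)$, whence
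\[
\int ff^*=\int F^*\,USF+O(\rho^k).
\]
As $\int F=0$, we have $USF=\int F(p)\,(N^2U\mathbf{1}_{Q_p}-1)\dd p$. Goodness says that the expression in brackets is less than $\eps$ in absolute value. The lemma follows.
\end{proof}

The other two lemmas use the following remark. If $\theta$ is good, then for every geodesic $\LLL_\theta$, every square $Q$ of side $1/N$ and every $L>0$,
\begin{equation}\label{eq6.2}
\Bigl\vert\int_0^L\mathbf{1}_Q(\LLL_\theta(t))\dd t-\int_{CN}^{CN+L}\mathbf{1}_Q(\LLL_\theta(t))\dd t\Bigr\vert<\frac{2\eps C}{N}.
\end{equation}
This is seen by comparing the time intervals $[0,CN]$ and $[L,CN+L]$.

\begin{lem}\label{lem6.2}
If $\eps C\le1/2$, then $\beta(C,\eps)=1$.
\end{lem}

\begin{proof}
Fix a regular point~$p$. For almost every~$\theta$, the geodesic with $\LLL_\theta(0)=p$ is defined for all time and is not periodic. Let $E$ be the set of $N$ for which $\LLL_\theta(CN)$ is within $2/N$ of~$p$. For each $k\ge1$, only finitely many $N$ have both $N$ and $N+k$ in~$E$, since otherwise $\LLL_\theta(Ck)=p$ by continuity. So $E$ has density~$0$.

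For large $N\notin E$, center $Q$ at~$p$, start the geodesic at time $-1/(2N)$, and take $L=1/N$. The left side of \eqref{eq6.2} equals $1/N$, so $\theta$ is bad. Averaging over $N$ completes the proof.
\end{proof}

\begin{lem}\label{lem6.3}
If $\eps C>1/2$, then $\beta(C,\eps)\gg1/(\eps C)$.
\end{lem}

\begin{proof}
By Masur~\cite{Mas86}, some rotation of $\PPP$ has a vertical cylinder. Apply Lemma~\ref{lem2.3}(a) to a small neighborhood of it. For arbitrarily large~$R$, a fixed positive proportion of directions then lie within $O(R^{-2})$ of the direction of a cylinder on $\PPP$ of circumference $\asymp R$ and width $\asymp1/R$. So there are $\gg R^2$ such cylinders whose directions are $R^{-2}$-separated. Take $R$ large in terms of~$\eps$. Let $N_0=\lceil c_1R\rceil$, where the constant $c_1$ is so large that all the widths exceed $100/N_0$ and the sets of directions used below are disjoint.

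Consider one cylinder, with direction $\theta_0$ and circumference~$\ell$. Start $\LLL_\theta$ at a point $p$ of its central closed geodesic, and put $d=\vert\sin(\theta-\theta_0)\vert$, with $\theta$ near~$\theta_0$. Let $\eps_0$ be a small constant.

Suppose first that $\eps>\eps_0$, and take $N=N_0$ and $d\le1/(CN_0^2)$. The segment of length $CN$ stays within $1/N$ of the central geodesic, and so misses some square altogether. These bad directions have total measure $\gg1/C$, which suffices.

Suppose next that $\eps\le\eps_0$. Put $L=8\eps C\ell\ge4\ell$, and consider the directions with
\[
\frac{1}{20LN_0}\le d\le\frac{1}{10LN_0}.
\]
Over all the cylinders, these have total measure $\gg1/(\eps C)$. Almost all of them give an infinite geodesic from~$p$.

Call the points within $2/N_0$ of the central geodesic the \emph{band}. Each passage through the band lasts at most $W=4/(N_0d)$, and is followed by an absence of at least~$3W$. Since $40L\le W\le80L$, we have $C\le W\le CN_0/4$. Put $m=\lfloor W/C\rfloor+1$. Then $\LLL_\theta(CN)$ and $\LLL_\theta(C(N+m))$ are never both in the band, and $m\le N_0/2$. So $\LLL_\theta(CN)$ is outside the band for at least a quarter of the integers $N\in[N_0,2N_0)$.

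For such $N$, center $Q$ at~$p$. In time~$L$, the geodesic drifts across the cylinder by at most $1/(5N)$. Hence during $[0,L]$ it crosses $Q$ at least $L/(2\ell)$ times, along chords of length at least $1/(2N)$. During $[CN,CN+L]$ it misses~$Q$. The left side of \eqref{eq6.2} is therefore at least $2\eps C/N$, and $\theta$ is bad. Now average over~$N$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm1}]
Lemmas \ref{lem6.2} and~\ref{lem6.3} give
\begin{equation}\label{eq6.3}
C(\eps,\delta)\gg(\eps\delta)^{-1}\quad\text{for all sufficiently small }\delta.
\end{equation}
With~(ii), this settles the case of fixed~$\eps$.

Now fix $\delta$. In view of~(i), only the lower bound remains, and for $\lambda=0$ it follows from Lemma~\ref{lem6.2}. Suppose that $0<4\eta<\lambda$. Put $\rho=C^{-\eta}$ and $T=\log(2C/\rho^2)$, and fix $k\ge1/\eta$. If $\KKK$ and $C$ are large, then the open set
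\[
\{Y:Y,g_TY\in\operatorname{int}\KKK,\ \Lambda(Y;T)>C^{\lambda-\eta}\}
\]
has $\mu$-measure greater than~$\delta$. By Lemma~\ref{lem2.3}(a), there is $a\ge0$ such that it contains $\PPP_a$ with probability greater than~$\delta$. With $\eps=C^{\lambda-1-4\eta}$ and $N=\lceil e^a/\rho\rceil$, these directions are bad for large~$C$, as otherwise Lemma~\ref{lem6.1} would give $\Lambda(a,a+T)\ll C^{\lambda-2\eta}$. Hence $\beta(C,C^{\lambda-1-4\eta})>\delta$ for all large~$C$. By \eqref{eq6.1}, we have $C(\eps,\delta)\ge\frac12\eps^{-1/(1-\lambda+4\eta)}$ for all small~$\eps$.
\end{proof}

\section{Studying lattice surfaces}\label{sec7}

Let $\PPP$ be a lattice surface. We use the following standard facts; see \cite{Vee,SW}.
\begin{itemize}
\item The orbit of $\PPP$ is closed, and $M(T,1)\asymp T^2$ for $T\ge1$.
\item Every saddle connection direction decomposes into cylinders, and some element of $\Gamma$ is a product of positive powers of the Dehn twists in all these cylinders. We call such an element a \emph{multitwist}.
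\item Parallel saddle connections have comparable lengths. There is $\ell_0>0$ such that, on every surface in the orbit, all saddle connections shorter than $\ell_0$ are parallel.
\end{itemize}

Passing to a subgroup of finite index changes $M$ and its arguments only by bounded factors, and so does not change~$x_u$. We may thus assume that the image of $\Gamma$ in $\SL\times\mathrm{GL}(H_0)$ has connected Zariski closure. By Deligne's semisimplicity theorem \cite{Del,Mol}, the space $H_0$ is a direct sum of irreducible representations $V_l$ of~$\Gamma$. Let $\pi_l:H_1(\PPP;\Rr)\to V_l$ be the equivariant projections. Define $\Vert\gamma\Vert_l$ and $M_l$ using $V_l$ in place of~$H_0$. Let $\Lambda_l(a,b)$ be the norm of the identity map of $V_l$ from the Hodge norm at time $a$ to that at time~$b$.

\begin{lem}\label{lem7.1}
Let $E,E'\subset\Gamma$ be finite, with $\Vert\gamma\Vert\le T$ on~$E$. Then there are $\gg\vert E\vert\vert E'\vert/\log2T$ elements $\gamma''\in\Gamma$, each of which satisfies
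\[
\Vert\gamma''\Vert\asymp\Vert\gamma\Vert\Vert\gamma'\Vert
\quad\text{and}\quad
\Vert\gamma''\Vert_l\asymp\Vert\gamma\Vert_l\Vert\gamma'\Vert_l
\]
for some $\gamma\in E$ and $\gamma'\in E'$.
\end{lem}

\begin{proof}
Take non-zero endomorphisms $X,X'$ of $\Rr^2$ and $Y,Y'$ of~$V_l$. By irreducibility, each of the conditions $XfX'\ne0$ and $YfY'\ne0$ defines a non-empty Zariski open set of elements $f$ in the closure of~$\Gamma$. By connectedness, some $f\in\Gamma$ satisfies both. Compactness of the unit spheres now gives a finite subset of $\Gamma$ from which, for any $\gamma$ and~$\gamma'$, we can choose $f$ such that $\gamma''=\gamma f\gamma'$ has the stated properties.

It remains to count the pairs giving one~$\gamma''$. In the hyperbolic plane with base point~$o$, we have $d(o,\gamma o)=2\log\Vert\gamma\Vert$. So
\[
d(o,\gamma o)+d(\gamma o,\gamma''o)\le d(o,\gamma''o)+O(1).
\]
Thus $\gamma o$ lies within $O(1)$ of the geodesic from $o$ to $\gamma''o$, and within $2\log T$ of~$o$. There are $O(\log2T)$ such~$\gamma$, and $\gamma$ and $f$ determine~$\gamma'$.
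\end{proof}

Let $\KKK$ be the compact set of surfaces in the orbit with no saddle connection shorter than $e^{-2}\ell_0$. Fix a large compact set $\BBB\subset\SL$. Call $\gamma\in\Gamma$ a \emph{label} of $\theta$ at time $a\ge0$ if $g_ar_\theta\in\BBB\,\mathrm{D}\gamma$, where $\mathrm{D}\gamma$ is the derivative. At each time a direction has $O(1)$ labels, and at a return it has at least one. The directions with a given label at time $a$ have measure $O(e^{-2a})$. If $\gamma$ and $\gamma'$ are labels at times $a\le b$, then the Hodge norm of a class $\xi$ at time $a$ is $\asymp\Vert\gamma\xi\Vert_\PPP$. In particular the $\pi_l$ are uniformly bounded at returns, and
\begin{equation}\label{eq7.1}
\Vert\gamma'\gamma^{-1}\Vert\asymp e^{b-a},
\qquad
\Vert\gamma'\gamma^{-1}\Vert_l\asymp\Lambda_l(a,b).
\end{equation}

Call a time interval a \emph{stay} if one saddle connection has length $O(1)$ throughout it. At consecutive integer times outside~$\KKK$, the shortest saddle connections are parallel. Hence each $[a_{j-1},a_j]$ is a stay, and so is $[s,s+t]$ if there is no return.

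If $[a-v,a]\subset[0,\infty)$ is a stay, then on $\PPP$ its saddle connection has length $O(e^{a-v})$, and component $O(e^{-a})$ perpendicular to~$\theta$. There are $O(R^2)$ saddle connections of length at most $R$, by Masur~\cite{Mas90}. Summing over them, we obtain
\begin{equation}\label{eq7.2}
\mathbf{P}([a-v,a]\text{ is a stay})\ll e^{-v}.
\end{equation}

Call $V_l$ \emph{twisted} if some multitwist acts non-trivially on it.

\begin{lem}\label{lem7.2}
In Lemma~\ref{lem3.1}, we have $w_i^0\cdot z_j^0=\sum_l\pi_lw_i\cdot z_j$, where
\[
\pi_lw_i\cdot z_j\ll
\begin{cases}
e^{d_i+d_{j+1}}\Lambda_l(a_i,a_j),&\text{if $V_l$ is twisted},\\
\Lambda_l(a_i,a_j),&\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
The first bound is proved in the same way as \eqref{eq3.3}. Suppose that $V_l$ is not twisted. A multitwist $P$ with core curves $c_k$ acts by $P\xi=\xi+\sum n_k(c_k\cdot\xi)c_k$, with all $n_k>0$. So $(P\xi-\xi)\cdot\xi=\sum n_k(c_k\cdot\xi)^2$. It follows that the kernel of $P-1$ is the annihilator of the~$c_k$, and hence that its image is their span. Since $P=1$ on~$V_l$, we obtain $V_l\cdot c_k=0$ and $\pi_lc_k=0$.

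Let $\sigma$ be the saddle connection of the stay $[a_j,a_{j+1}]$. At time~$a_j$, it has length $\asymp1$, and the parallel cylinders have circumference and width $\asymp1$. The wedge product of $\sigma$ with any piece of $z_j$ is $O(1)$, as we see by computing it at a time when that piece has bounded length. So $z_j$ crosses these cylinders $O(1)$ times. It is therefore homologous to a combination of core curves plus a closed path of length $O(1)$ at time~$a_j$. The same holds for $w_i$ at time~$a_i$, using the stay $[a_{i-1},a_i]$. The core curves do not contribute to $\pi_lw_i\cdot z_j$, and the second bound follows.
\end{proof}

\begin{lem}\label{lem7.3}
There is a constant $c$ such that, for $t=\log C\ge1$,
\[
\beta(C,\eps)\ll t^6\Bigl(\frac{1}{\eps C}+\frac{1}{C^2}M\Bigl(cC,\frac{\eps C}{ct^2}\Bigr)\Bigr).
\]
\end{lem}

\begin{proof}
We allow $c$ to increase during the proof. Put $S=\eps C/t^2$. By \eqref{eq7.2}, there is no return with probability $O(1/C)$. Otherwise, for a bad direction, one of the $O(t^2)$ terms in \eqref{eq3.2} is $\gg S$. By \eqref{eq7.2}, the probability that some $e^{d_j}$ is $\gg S$ is $O(t/S)$.

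In the remaining case, Lemma~\ref{lem7.2} gives an index~$l$, returns $a\le b$ and integers $v,v'\ge0$ with $v+v'+b-a\le t$, such that $[a-v,a]$ and $[b,b+v']$ are stays and
\[
\Lambda_l(a,b)\gg Se^{-v-v'}.
\]
Here $v=v'=0$ unless $V_l$ is twisted. There are $O(t^4)$ choices of these data. We fix one, and count the labels $\gamma$ and $\gamma'$ at times $a$ and~$b$.

Moving $\theta$ by at most $e^{-2a}$ preserves both the label $\gamma$ and the stay $[a-v,a]$, if we enlarge $\BBB$ and the constant in the definition of a stay. So by \eqref{eq7.2}, there are $O(e^{2a-v})$ possibilities for~$\gamma$. Given~$\gamma$, by \eqref{eq7.1} there are at most
\[
M^*=M_l(ce^{b-a},Se^{-v-v'}/c)
\]
possibilities for~$\gamma'$.

Given~$\gamma'$, there are $O(1)$ possibilities for the saddle connection of the stay $[b,b+v']$. At time~$b$, it has length $\asymp1$ and horizontal component $O(e^{-v'})$. For large~$v'$, its length on $\PPP$ is therefore $\gg e^b$, and $\theta$ is confined to a set of measure $O(e^{-2b-v'})$. For bounded~$v'$, the label alone gives this bound. The probability of our event is thus
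\begin{equation}\label{eq7.3}
\ll e^{-2(b-a)-v-v'}M^*.
\end{equation}

Put $r=t-v-v'-(b-a)\ge0$. Powers of a multitwist provide $\gg e^{v+v'}$ elements with $\Vert\gamma\Vert\ll e^{v+v'}$ and $\Vert\gamma\Vert_l\gg e^{v+v'}$. If $V_l$ is not twisted, the identity alone does so. There are also $\gg e^{2r}$ elements with $\Vert\gamma\Vert\le e^r$ and $\Vert\gamma\Vert_l\ge1$, since one of $\gamma^{\pm1}$ always satisfies the last condition. Two applications of Lemma~\ref{lem7.1} give
\[
M(cC,S/c)\gg t^{-2}e^{v+v'+2r}M^*.
\]
So \eqref{eq7.3} is $O(t^2C^{-2}M(cC,S/c))$, and the lemma follows.
\end{proof}

\section{Completing the proofs}\label{sec8}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We begin with the lower bound. By \eqref{eq6.3}, we have $C(\eps,\eps^u)\gg\eps^{-1-u}$. Suppose that $u/(1+u)<x<x_u$. Choose $x'>x$ with $\psi(x')\ge y$, where $y=2-u(1-x')>1$, and let $\eta$ be small.

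By the pigeonhole principle, there are an index $l$ and arbitrarily large $T$ for which some set $E$ of at least $T^{y-\eta}$ elements satisfies $T/2<\Vert\gamma\Vert\le T$ and $\Vert\gamma\Vert_l\gg T^{x'}$. Fix one large~$T$, and apply Lemma~\ref{lem7.1} repeatedly, always with $E$ as the first set. For every $m\ge1$, we obtain at least $T^{m(y-2\eta)}$ elements with
\[
T^{m(1-\eta)}\le\Vert\gamma\Vert\le T^{m(1+\eta)}
\quad\text{and}\quad
\Vert\gamma\Vert_0\ge T^{m(x'-\eta)}.
\]
Given a large~$C$, take the least $m$ with $T^{m(1-\eta)}\ge C^{1+\eta}$. By the pigeonhole principle again, there is $b$ with $C^{1+\eta}\le e^b\le C^{1+O(\eta)}$ such that at least $C^{y-O(\eta)}$ of these elements have $\Vert\gamma\Vert\asymp e^b$.

By the singular value decomposition, each of them is a label at time $b$ on an arc of length~$e^{-2b}$. So with probability at least $C^{y-2-O(\eta)}$, the surfaces $\PPP_0$ and $\PPP_b$ lie in a fixed compact set and $\Lambda(0,b)\ge C^{x'-O(\eta)}$. Apply Lemma~\ref{lem6.1} with $a=0$, $\rho=C^{-\eta/3}$, $k\ge3/\eta$ and $\eps=C^{x-1}$. A good direction would have $\Lambda(0,b)\ll C^{x+O(\eta)}$, so all these directions are bad. Hence
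\[
\beta(C,C^{x-1})\ge C^{-u(1-x')-O(\eta)}>C^{-u(1-x)}
\]
for all large~$C$. By \eqref{eq6.1}, we have $C(\eps,\eps^u)\ge\frac12\eps^{-1/(1-x)}$ for all small~$\eps$. Comparison with Theorem~\ref{thm1} shows that $x_u<1$, and letting $x\to x_u$ gives the lower bound.

For the upper bound, let $\max\{x_u,u/(1+u)\}<x'<x<1$, and take $C=\eps^{-1/(1-x)}$. Lemma~\ref{lem7.3} gives
\[
\beta(C,\eps)\le C^{o(1)}\bigl(C^{-x}+C^{-u(1-x')}\bigr).
\]
Both $x$ and $u(1-x')$ exceed $u(1-x)$. So $\beta(C,\eps)\le C^{-u(1-x)}=\eps^u$ for all small~$\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $\kappa(u)\le u+A$ for all $u>0$. If $0<u<1/(1-x)-A$, then $x>x_u$, so that $\psi(x)<2-u(1-x)$. Together with $\psi\le2$, this gives
\[
\psi(x)\le1+A(1-x),\quad0\le x<1.
\]
Recall that $1\le\Vert\gamma\Vert_0\le\Vert\gamma\Vert$. Split $\Gamma$ according to the dyadic size $T$ of $\Vert\gamma\Vert$, and then into $J$ ranges $T^x\le\Vert\gamma\Vert_0\le T^{x+1/J}$. Each part contributes at most $T^{A/J-\eta+o(1)}$ to the series
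\begin{equation}\label{eq8.1}
\sum_{\gamma\in\Gamma}\Vert\gamma\Vert_0^A\,\Vert\gamma\Vert^{-A-1-\eta}.
\end{equation}
Taking $J$ large, we see that \eqref{eq8.1} converges for every $\eta>0$.

Let $\sigma,\sigma'$ be the core curves of the long and short horizontal cylinders of the L-surface, and let $\omega,\omega'$ be the vertical ones. Then
\[
\sigma\cdot\omega=\sigma\cdot\omega'=\sigma'\cdot\omega=1
\quad\text{and}\quad
\sigma'\cdot\omega'=0.
\]
The classes $\sigma-2\sigma'$ and $2\omega'-\omega$ form a basis of~$H_0$. Let $P_1$ be the horizontal multitwist $\xi\mapsto\xi+(\sigma\cdot\xi)\sigma+2(\sigma'\cdot\xi)\sigma'$, and let $P_2$ be its conjugate under the diagonal reflection of the surface. Their derivatives, and their actions on $H_0$ in this basis, are respectively
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\ \begin{pmatrix}1&0\\2&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&1\\0&1\end{pmatrix},\ \begin{pmatrix}1&0\\1&1\end{pmatrix}.
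\]
The words $\gamma=P_1^{m_1}P_2^{m_2}\cdots P_2^{m_{2k}}$ with all $m_j\ge1$ are distinct. They satisfy $\Vert\gamma\Vert\le\prod_j3m_j$. The upper left entry of the action on $H_0$ shows that $\Vert\gamma\Vert_0\gg\prod_jm_j$, uniformly in~$k$. Their contribution to \eqref{eq8.1} is therefore
\[
\gg\sum_{k\ge1}\bigl(3^{-A-1-\eta}\zeta(1+\eta)\bigr)^{2k},
\]
which is infinite for small~$\eta$. This contradiction shows that $\kappa(u)-u$ is unbounded.

Finally, if one exponent $A$ served for all $\eta$ in Theorem~\ref{thm1}(ii), then we would have $\kappa(u)\le u+A$ for all~$u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAEKMU} H. Al-Saqban, P. Apisa, A. Erchenko, O. Khalil, S. Mirzadeh, C. Uyanik. Exceptional directions for the Teichm\"uller geodesic flow and Hausdorff dimension. \emph{J. Eur. Math. Soc.} 23 (2021).

\bibitem{Ath} J.S. Athreya. Quantitative recurrence and large deviations for Teichm\"uller geodesic flow. \emph{Geom. Dedicata} 119 (2006).

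\bibitem{AF} J.S. Athreya, G. Forni. Deviation of ergodic averages for rational polygonal billiards. \emph{Duke Math. J.} 144 (2008).

\bibitem{AG} A. Avila, S. Gou\"ezel. Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow. \emph{Ann. of Math.} 178 (2013).

\bibitem{Bai} M. Bainbridge. Euler characteristics of Teichm\"uller curves in genus two. \emph{Geom. Topol.} 11 (2007).

\bibitem{BC} J. Beck, W.W.L. Chen. Super-fast spreading of billiard orbits in rational polygons and geodesics on translation surfaces. arXiv:2201.01959.

\bibitem{CE} J. Chaika, A. Eskin. Every flat surface is Birkhoff and Oseledets generic in almost every direction. \emph{J. Mod. Dyn.} 9 (2015).

\bibitem{DOP} F. Dal'bo, J.-P. Otal, M. Peign\'e. S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis. \emph{Israel J. Math.} 118 (2000).

\bibitem{Del} P. Deligne. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40 (1971).

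\bibitem{EKMZ} A. Eskin, M. Kontsevich, M. M\"oller, A. Zorich. Lower bounds for Lyapunov exponents of flat bundles on curves. \emph{Geom. Topol.} 22 (2018).

\bibitem{EM} A. Eskin, H. Masur. Asymptotic formulas on flat surfaces. \emph{Ergodic Theory Dynam. Systems} 21 (2001).

\bibitem{EMM} A. Eskin, M. Mirzakhani, A. Mohammadi. Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\Rr)$ action on moduli space. \emph{Ann. of Math.} 182 (2015).

\bibitem{For} G. Forni. Deviation of ergodic averages for area-preserving flows on surfaces of higher genus. \emph{Ann. of Math.} 155 (2002).

\bibitem{KMS} S. Kerckhoff, H. Masur, J. Smillie. Ergodicity of billiard flows and quadratic differentials. \emph{Ann. of Math.} 124 (1986).

\bibitem{Mas86} H. Masur. Closed trajectories for quadratic differentials with an application to billiards. \emph{Duke Math. J.} 53 (1986).

\bibitem{Mas90} H. Masur. The growth rate of trajectories of a quadratic differential. \emph{Ergodic Theory Dynam. Systems} 10 (1990).

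\bibitem{Mol} M. M\"oller. Variations of Hodge structures of a Teichm\"uller curve. \emph{J. Amer. Math. Soc.} 19 (2006).

\bibitem{Qui} J.-F. Quint. Divergence exponentielle des sous-groupes discrets en rang sup\'erieur. \emph{Comment. Math. Helv.} 77 (2002).

\bibitem{SW} J. Smillie, B. Weiss. Characterizations of lattice surfaces. \emph{Invent. Math.} 180 (2010).

\bibitem{Vee} W.A. Veech. Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards. \emph{Invent. Math.} 97 (1989).

\bibitem{Vor} Ya.B. Vorobets. Ergodicity of billiards in polygons. \emph{Sb. Math.} 188 (1997).

\bibitem{Zor} A. Zorich. Deviation for interval exchange transformations. \emph{Ergodic Theory Dynam. Systems} 17 (1997).

\end{thebibliography}

\end{document}
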